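# The Itô–Skorohod inequality in $L^p$: the sharp constant and Meyer's inequalities on Lévy–Itô space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applebaum proved the Itô–Skorohod isometry and identified the maximal $L^2$ domains of the gradient $D$ and the divergence $\delta$ of a general Lévy process. We develop the corresponding theory in $L^p$, $1<p<\infty$. For $p\ge2$ we prove
$$\|\delta u\|_p\le (p-1)\big(\|u\|_{[p]}^2+\|Du\|_{[p]}^2\big)^{1/2},$$
where the norms $\|\cdot\|_{[p]}$ are the usual ones if $p=2$ or if there are no jumps. The constant is optimal whenever there is a Gaussian component. We also prove two-sided Meyer inequalities of every order, and a two-sided $L^p$ estimate on the whole domain of $\delta$.

## 1. Introduction

### 1.1 Setting

Let $(S,m)$ be a $\sigma$-finite standard Borel measure space, with $S=S_0\sqcup S_1$. Let $(\Omega,P)$ be the product of the canonical spaces of an isonormal Gaussian process $W$ over $L^2(S_0,m)$ and a Poisson random measure $\eta$ on $S_1$ with intensity $m$. Write $\omega=(\xi,\eta)$.

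A Lévy process with Brownian coefficient $\sigma$ and Lévy measure $\Pi$ corresponds to
$$S=[0,T]\times\mathbb R,\qquad S_0=[0,T]\times\{0\},\qquad m=dt\otimes(\sigma^2\delta_0+\Pi).$$
No moment assumption on $\Pi$ is made.

Put $\nu_k=P\otimes m^k$ and $\mathcal H_k=L^2(\Omega\times S^k,\nu_k)$. The number operator $N$ acts in the variable $\omega$. The Fock-space gradient $D$ is a closed operator from $\mathcal H_k$ to $\mathcal H_{k+1}$, and $\delta$ is its adjoint for $k=0$.

Functions are real-valued, and $p'=p/(p-1)$. The letter $C$ denotes absolute constants, and $C_k$ denotes constants depending only on $k$.

### 1.2 Previous results

Applebaum [A], building on work of Lindsay, identified $\operatorname{Dom}D$ and $\operatorname{Dom}\delta$. He proved the Itô–Skorohod isometry and its consequence
$$\|\delta u\|_2^2\le\|u\|_2^2+\|Du\|_2^2,\qquad u\in\mathcal H_1\cap\operatorname{Dom}D. \tag{1}$$
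He named the absence of an $L^p$ theory as a defect of the approach.

*Without jumps*, the $L^p$ theory is due to Meyer [M]. The best quantitative result I know is that of Chen, Chewi, Lu and Zhang [CCLZ]: for $p\ge2$,
$$\|\delta u\|_p\le\sqrt p\,|Eu|+48p\,\|Du\|_p,\qquad \|D^2N^{-1}\|_{p'\to p'}\le24(p-1). \tag{2}$$
They show that the coefficient $48p$ cannot be lowered below $p/e$.

*With jumps*, Peccati and Tudor [PT] noted that no Meyer inequalities were available for $D$ and $\delta$. The Poisson-space Meyer inequalities of [P1, BD] concern different, local gradients. Privault [P2] gave identities for integer moments of $\delta u$. Trauthwein [T] bounded $E|\delta u|^p$ on Poisson space for $1\le p\le2$, by integrals of powers of $u$ and its add-one costs.

One half of the first-order Meyer inequality, the bound on the carré du champ by $N^{1/2}$ for $p\ge2$, belongs to the $\Gamma_2\ge0$ theory of Bakry [Ba] and Junge–Mei [JM]. I do not claim that half as new.

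### 1.3 The norms

For $x\in S^k$ and $I\subset\{1,\dots,k\}$, let $\omega\pm x_I$ be obtained by adding to $\eta$, or removing from it, those points $x_i$, $i\in I$, that lie in $S_1$. Put $\pi_I(\omega,x)=\omega+x_I$. For a function $\phi\ge0$ on $\Omega$, define a function on $\Omega\times S^k$ by
$$\widehat\phi=\max_I\ \phi\circ\pi_I .$$
For $w\in\mathcal H_k$ define
$$\|w\|_{[p]}^2=\sup\Big\{\int w^2\,\widehat\phi\,d\nu_k:\ \phi\ge0,\ \|\phi\|_{p/(p-2)}\le1\Big\}\in[0,\infty],\qquad p\ge2,$$
$$\|w\|_{[p]}=\sup\{\langle w,z\rangle:\ z\in\mathcal H_k,\ \|z\|_{[p']}\le1\},\qquad 1<p<2 .$$
For $p=2$ this is the $L^2$ norm, and for $k=0$ it is the $L^p$ norm. Without jumps it is the norm of $L^p(\Omega;L^2(m^k))$.

These norms have a concrete description. Let $m^I_\eta$ be the sum, over $J\subset I$, of the measures on $S^k$ under which:

- $(x_i)_{i\in J}$ has the factorial measure $\eta^{(|J|)}$, so it runs over tuples of distinct points of $\eta$;
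- each $x_i$ with $i\in I\setminus J$ has measure $m|_{S_0}$;
- each $x_i$ with $i\notin I$ has measure $m$.

Set
$$(w,z)_I(\omega)=\int (wz)(\omega-x_I,x)\,m^I_\eta(dx),\qquad |w|_I=(w,w)_I^{1/2}.$$
For example, when $k=1$,
$$|u|_\emptyset^2=\int_S u^2\,dm,\qquad |u|_{\{1\}}^2=\int_{S_0}u^2\,dm+\sum_{x\in\eta}u(\omega-x,x)^2 .$$
We check in Section 2 that
$$\max_I\big\||w|_I\big\|_p\le\|w\|_{[p]}\le\Big\|\Big(\sum_I|w|_I^2\Big)^{1/2}\Big\|_p\qquad(p\ge2), \tag{3}$$
$$2^{-k/2}\Sigma_p(w)\le\|w\|_{[p]}\le\Sigma_p(w):=\inf_{w=\sum_I w_I}\ \sum_I\big\||w_I|_I\big\|_p\qquad(p\le2). \tag{4}$$

### 1.4 New results

**Theorem A (Itô–Skorohod inequality in $L^p$).** *Let $u\in\mathcal H_1\cap\operatorname{Dom}D$.*

(i) *For $2\le p<\infty$,*
$$\|\delta u\|_p\le(p-1)\big(\|u\|_{[p]}^2+\|Du\|_{[p]}^2\big)^{1/2}, \tag{5}$$
$$\|\delta u\|_p\le\sqrt{3(p-1)}\,\|u\|_{[p]}+(p-1)\|Du\|_{[p]}. \tag{6}$$

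(ii) *For $1<p\le2$,* $\ \|\delta u\|_p\le Cp'\big(\|u\|_{[p]}+\|Du\|_{[p]}\big)$.

(iii) *If $m(S_1)=0$ and $p\ge2$, the number $3$ in (6) can be replaced by $1$, and*
$$\|\delta u\|_p\le\sqrt{p-1}\,|Eu|+2(p-1)\|Du\|_p .$$

At $p=2$, inequality (5) is exactly (1). Part (iii) improves (2).

**Theorem B (optimality).** *Let $p\ge2$, and suppose that $\|\delta u\|_p\le c_0\|u\|_{[p]}+c_1\|Du\|_{[p]}$ for all $u$ as above. Let $Z$ be standard normal, so that $\|Z\|_p\asymp\sqrt p$.*

(i) *If $m(S_0)>0$, then $c_1\ge p-1$ and $c_0\ge\|Z\|_p$. Thus the constant $p-1$ in (5) and (6) is best possible.*

(ii) *If $m(S_1)=\infty$, then $c_1\ge(p-1)/2$ and $c_0\ge\|Z\|_p/\sqrt2$.*

*Moreover, if $m(S_1)>0$ and $1<p<\infty$, the classical inequality*
$$\|\delta u\|_p\le c\big(\|u\|_{L^p(\Omega;L^2(m))}+\|Du\|_{L^p(\Omega;L^2(m^2))}\big) \tag{7}$$
*holds for some $c<\infty$ if and only if $p\le2$.*

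**Theorem C (Meyer inequalities).** *Let $k\ge1$ and $1<p<\infty$. Put $\kappa_k(p)=p$ for $p\ge2$, and $\kappa_k(p)=(p')^{\lceil k/2\rceil}$ for $p<2$. For every $F\in\mathcal H_0\cap\operatorname{Dom}N^{k/2}$,*
$$\frac{\|N^{k/2}F\|_p}{C_k\,\kappa_k(p')}\le\sum_{j=1}^k\|D^jF\|_{[p]}\le C_k\,\kappa_k(p)\,\|N^{k/2}F\|_p ,$$
*with infinite values allowed.*

Write $u\in\mathcal H_1$ in terms of multiple integrals as $u(x)=\sum_n\mathbf I_n(g_{n+1}(\cdot,x))$. Let $\tilde u$ be obtained by replacing each $g_{n+1}$ by its full symmetrisation $\tilde g_{n+1}$.

**Theorem D (maximal domain).** *We have $u\in\operatorname{Dom}\delta$ if and only if $\tilde u\in\operatorname{Dom}D$. In that case, for $1<p<\infty$ and $p^*=\max(p,p')$,*
$$(Cp^*)^{-1}\|\delta u\|_p\le\|\tilde u\|_{[p]}+\|D\tilde u\|_{[p]}\le Cp^*\|\delta u\|_p .$$

The first sentence restates Applebaum's criterion. The estimate determines exactly which $u\in\operatorname{Dom}\delta$ have $\delta u\in L^p$, with no differentiability assumption on $u$.

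I do not claim optimal constants in Theorems A(ii), C or D, nor the exact constant in the pure-jump case.

### 1.5 Sources of the ideas

The obstacle method for Riesz transforms is due to Ouyang, Spector and Stockdale [OSS]. It has been adapted to Gaussian space [CCLZ], sub-Markov semigroups [CJLL], graphs [W] and complex-valued data [BS]. The Euclidean counterpart of the constant $p-1$ is Iwaniec's conjecture, recently proved in [SH].

Our integration over levels is modelled on the integration method for Burkholder's inequality (see [O]). The use of intersection norms for $p>2$ and sum norms for $p<2$ follows Lust-Piquard [LP] and Junge–Mei–Parcet [JMP]. Sections 4 and 5 are variants of the Littlewood–Paley arguments of Stein and Meyer.

The main difficulty here is that $D$ is not local. We handle it with a nested family of obstacle sets, which yields a single weight $\widehat\Lambda$ matched to the norms above.

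## 2. Preliminaries

On $\mathcal H_k$ put $L=N+k$ and $T_t=e^{-tL}$. Let $P_t=e^{-tN}$, and let
$$Q_y=e^{-y\sqrt L}=\int_0^\infty T_t\,\rho_y(dt),\qquad \rho_y(dt)=\frac{y}{2\sqrt\pi}\,t^{-3/2}e^{-y^2/4t}\,dt .$$
On $\mathcal H_0$, negative powers of $N$ are defined to vanish on constants.

We use the following standard facts; see [A], [N, Chapter 1] and [LaP].

**(F1) Chaos calculus.** We have $\operatorname{Dom}D^j=\operatorname{Dom}N^{j/2}$. The form $\|D^jv\|_2^2$ is the quadratic form of $N(N-1)\cdots(N-j+1)$. On each chaos, $D\psi(L)=\psi(L)D$ for every function $\psi$.

**(F2) The gradient.** For $y\in S_1$, $D_yv(\omega,x)=v(\omega+y,x)-v(\omega,x)$. For $y\in S_0$, $D_y$ is the Gaussian derivative in $\xi$. It obeys the chain rule and vanishes a.e. on $\{v=0\}$.

**(F3) Mehler's formula.** With $a=e^{-t}$, we have $P_tf(\omega)=E[f(\omega')\mid\omega]$, where
$$\xi'=a\xi+\sqrt{1-a^2}\,\tilde\xi,\qquad\eta=\zeta+\zeta_1,\qquad\eta'=\zeta+\zeta_2 .$$
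Here $\tilde\xi$ is a copy of $\xi$, and $\zeta,\zeta_1,\zeta_2$ are Poisson with intensities $am,(1-a)m,(1-a)m$. These five variables are independent.

**(F4) The multivariate Mecke formula.** For $h\ge0$,
$$\int h(\omega+x_I,x)\,d\nu_k=E\int h(\omega,x)\,m^I_\eta(dx).$$

By (F4), $\phi\circ\pi_I$ is well defined $\nu_k$-a.e., and
$$E[\phi\,(w,z)_I]=\int(\phi\circ\pi_I)\,wz\,d\nu_k. \tag{8}$$
When $I$ is fixed we write $\phi\cdot w=(\phi\circ\pi_I)w$, so that $(\phi\cdot w,z)_I=\phi\,(w,z)_I$.

**Properties of the norms.** Let $p\ge2$ and $q=p'$. Inequality (3) follows from (8) and the bounds $\phi\circ\pi_I\le\widehat\phi\le\sum_J\phi\circ\pi_J$.

Taking $\phi=1$ gives $\|z\|_{[p]}\ge\|z\|_2$, and hence $\|w\|_{[q]}\le\|w\|_2$. The unit ball of $\|\cdot\|_{[p]}$ is convex, and it is closed in $\mathcal H_k$ by Fatou's lemma. By the bipolar theorem, each of $\|\cdot\|_{[p]}$ and $\|\cdot\|_{[q]}$ is the polar of the other.

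Hölder's inequality, and testing with $w=(|z|_I^{p-2}1_{\{|z|_I\le n\}})\cdot z$, give
$$\big\||z|_I\big\|_p=\sup\big\{\langle w,z\rangle:\ w\in\mathcal H_k,\ \||w|_I\|_q\le1\big\}. \tag{9}$$
So the polar of the continuous seminorm $\Sigma_q$ is $\max_I\||z|_I\|_p$. Now (4) follows from (3) by the Hahn–Banach theorem.

Finally, $p/(p-2)=q/(2-q)$. The Cauchy–Schwarz inequality with $\phi=\Lambda^{2-q}$ therefore gives, for $q<2$ and nonzero $0\le\Lambda\in L^q$,
$$\|w\|_{[q]}^2\le\|\Lambda\|_q^{2-q}\int w^2\,\widehat\Lambda^{\,q-2}\,d\nu_k, \tag{10}$$
with the convention $0\cdot\infty=0$ in the integrand.

**Lemma 1.** *For $w\in\mathcal H_k$ and every $I$,*
$$|T_tw|_I\le P_t|w|_I,\qquad |Q_yw|_I\le Q_y|w|_I .$$
*Moreover, for $1<p<\infty$,*
$$\|T_tw\|_{[p]}\le(e^{-t}+e^{-2t})^{k/2}\|w\|_{[p]}. \tag{11}$$

*Proof.* Use the coupling in (F3). Mecke's formula for $\zeta$ gives, for $h\ge0$,
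$$a^{|I|}E\int h(\omega+x_I,\omega'+x_I,x)\,m^k(dx)\le E\int h(\omega,\omega',x)\,m^I_\zeta(dx). \tag{12}$$
Also $m_\zeta^I\le m_\eta^I$ and $m_\zeta^I\le m_{\eta'}^I$. By Cauchy–Schwarz,
$$\langle z,T_tw\rangle=a^kE\int z(\omega,x)w(\omega',x)\,m^k(dx)\le E\big[|z|_I(\omega)\,|w|_I(\omega')\big]=E\big[|z|_I\,P_t|w|_I\big].$$
Taking $z=1_U\cdot T_tw$ for arbitrary $U$ proves the first claim. Integrating against $\rho_y$ proves the second.

For $\phi\ge0$, Jensen's inequality and (12) give
$$E\big[\phi\,|T_tw|_I^2\big]\le a^{2k}E\int\phi(\omega+x_I)\,w(\omega',x)^2\,m^k(dx)\le a^{2k-|I|}E\big[\phi\,P_t(|w|_I^2)\big].$$
For $p\ge2$, (3) now yields
$$\|T_tw\|_{[p]}^2\le\sum_Ia^{2k-|I|}\|w\|_{[p]}^2=(a+a^2)^k\|w\|_{[p]}^2 .$$
The case $p<2$ follows by duality. ∎

Since $L^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}T_t\,dt$, it follows that for $k\ge1$ and $s>0$,
$$\|L^{-s}w\|_{[p]}\le C_{k,s}\|w\|_{[p]},\qquad w\in\mathcal H_k, \tag{13}$$
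uniformly in $p$.

**In Sections 3–5 we fix $2\le p<\infty$ and $q=p'$.** For $p=2$, Propositions 2, 3 and 5 are immediate from (F1), so their proofs assume $q<2$.

## 3. The constant $p-1$

**Proposition 2.** *Let $k\ge0$, $j\in\{1,2\}$, $f\in\mathcal H_k$ and $I\subset\{1,\dots,k\}$. Then*
$$\Big(\sum_{i=1}^j\|D^iL^{-j/2}f\|_{[q]}^2\Big)^{1/2}\le(p-1)\,\big\||f|_I\big\|_q .$$

*Proof.* We drop the subscript $I$ and assume $f\ne0$. Fix $\varepsilon>0$, and put $A=L^{j/2}+\varepsilon$ and $F=A^{-1}f$. As $\varepsilon\to0$, we have $D^iF\to D^iL^{-j/2}f$ in $L^2$. It therefore suffices to prove the bound for $D^iF$.

Let $K_t$ be the scalar Markov semigroup $Q_t$ if $j=1$, and $P_t$ if $j=2$. By Lemma 1 and (F1),
$$|e^{-tA}v|\le K_t|v|,\qquad\sum_{i=1}^j\|D^iv\|_2^2=\|N^{j/2}v\|_2^2\le\|Av\|_2^2 . \tag{14}$$

**Step 1: the obstacle problem.** For $\lambda>0$, the set $\mathcal C_\lambda=\{g\in\mathcal H_k:|g|\le\lambda\}$ is closed, bounded and convex. Let $g_\lambda$ minimise $\|A^{-1/2}(f-g)\|_2^2$ over $\mathcal C_\lambda$, and put
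$$v_\lambda=A^{-1}(f-g_\lambda),\qquad\theta_\lambda=\big(1_{\{|v_\lambda|>0\}}/|v_\lambda|\big)\cdot v_\lambda .$$
Minimality gives $\langle v_\lambda,g\rangle\le\langle v_\lambda,g_\lambda\rangle$ for all $g\in\mathcal C_\lambda$. Taking $g=\lambda\theta_\lambda$ gives $\lambda E|v_\lambda|\le E(v_\lambda,g_\lambda)$. Since $(v_\lambda,g_\lambda)\le\lambda|v_\lambda|$ pointwise, equality holds a.s. Hence
$$(\theta_\lambda,Av_\lambda)=(\theta_\lambda,f)-\lambda\le|f|-\lambda\quad\text{on }\{|v_\lambda|>0\}. \tag{15}$$

**Step 2: several levels at once.** Take $\lambda_1=\lambda$ and $\lambda_2,\dots,\lambda_n\ge\lambda$. Put $V=\max_l|v_{\lambda_l}|$ and $U=\{V>0\}$. Partition $U$ into sets $E_l$ on which $V=|v_{\lambda_l}|$. Using (14) and $EK_tV=EV$, we get
$$\begin{aligned}
\sum_lE\big[(\theta_{\lambda_l},\,v_{\lambda_l}-e^{-tA}v_{\lambda_l});E_l\big]&\ge E[V-K_tV;U]\\
&=E[K_tV;U^c]\ \ge\ E\big[|v_\lambda-e^{-tA}v_\lambda|;U^c\big].
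\end{aligned}$$
The last step uses $|v_\lambda|=0$ on $U^c$. Divide by $t$, let $t\downarrow0$, and apply (15):
$$E\big[|f-g_\lambda|;U^c\big]\le E\big[|f|-\lambda;U\big]. \tag{16}$$

Inequality (16) passes to increasing unions of sets $U$. It also persists when a subset of $\{|f|\ge\lambda\}$ is added to $U$. So for rational $\lambda>0$ it holds with $U$ equal to
$$U_\lambda=\{|f|\ge\lambda\}\cup\bigcup_{\mu\in\mathbb Q,\ \mu\ge\lambda}\{|v_\mu|>0\}.$$
On $U_\lambda$ we use $|g_\lambda|^2\le\lambda^2$. On its complement we use
$$|g_\lambda|^2\le|f|^2-2(g_\lambda,f-g_\lambda)\le|f|^2+2\lambda|f-g_\lambda| .$$
Together with (16), this gives
$$\|g_\lambda\|_2^2\le E\big[|f|^2;U_\lambda^c\big]+E\big[2\lambda|f|-\lambda^2;U_\lambda\big]. \tag{17}$$

**Step 3: a substitute for locality.** Let $O_l=\{\widehat{1_{U_\lambda}}=0\}\subset\Omega\times S^l$. If $(\omega,x,y)\in O_{l+1}$, then both $(\omega,x)$ and $(\omega+y,x)$ lie in $O_l$. So by (F2), if $v\in\mathcal H_l\cap\operatorname{Dom}D$ vanishes a.e. on $O_l$, then $Dv$ vanishes a.e. on $O_{l+1}$. Null sets cause no difficulty, by (F4).

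By (8), $v_\lambda=0$ a.e. on $O_k$. Since $F=A^{-1}g_\lambda+v_\lambda$, we conclude that $D^iF=D^iA^{-1}g_\lambda$ on $O_{k+i}$ for $i\le j$. By (14),
$$\sum_{i=1}^j\int_{O_{k+i}}(D^iF)^2\,d\nu_{k+i}\le\|g_\lambda\|_2^2. \tag{18}$$

The sets $U_\lambda$ decrease as $\lambda$ increases. Define
$$\Lambda(\omega)=\sup\{\lambda\in\mathbb Q_{>0}:\omega\in U_\lambda\},\qquad\sup\emptyset=0 .$$
Then $\Lambda\ge|f|$. If rationals $\lambda_n$ decrease strictly to $\lambda>0$, then $U_{\lambda_n}\uparrow\{\Lambda>\lambda\}$. Thus (17) and (18) give, for all $\lambda>0$,
$$\sum_{i=1}^j\int_{\{\widehat\Lambda\le\lambda\}}(D^iF)^2\,d\nu_{k+i}\le E\big[|f|^2;\Lambda\le\lambda\big]+E\big[2\lambda|f|-\lambda^2;\Lambda>\lambda\big]. \tag{19}$$
In the same way, (16) gives $\lambda P(\Lambda>\lambda)\le E[|f|;\Lambda>\lambda]$. Hence $P(\Lambda>\lambda)\le\|f\|_2^2/\lambda^2$, and so $M:=\|\Lambda\|_q$ lies in $(0,\infty)$.

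**Step 4: integration over levels.** Integrate (19) against $(2-q)\lambda^{q-3}d\lambda$:
$$\mathcal J:=\sum_{i=1}^j\int(D^iF)^2\,\widehat\Lambda^{\,q-2}d\nu_{k+i}\le E\Big[|f|^2\Lambda^{q-2}+\frac{2(2-q)}{q-1}|f|\Lambda^{q-1}-\frac{2-q}q\Lambda^q\Big].$$
All terms on the right are integrable, because $|f|\le\Lambda$. On $\{\Lambda>0\}$ put $s=p|f|/\Lambda\in[0,p]$. Since $q/p=q-1$ and $q(2-q)=1-(q-1)^2$, the last inequality reads
$$q^2\mathcal J\le E\Big[\Lambda^q\big(1+2(s-1)+(q-1)^2(s-1)^2\big)\Big].$$

Bernoulli's inequality gives $p^{2-q}\le1+(2-q)(p-1)=p-1$, that is, $p^{q-2}\ge q-1$. So the second derivative of $s^q$ is at least $q(q-1)^2$ on $(0,p]$. By Taylor's formula,
$$s^q\ge1+q(s-1)+\tfrac q2(q-1)^2(s-1)^2,\qquad0\le s\le p .$$
With $\tau=p\,\||f|\|_q/M$, it follows that
$$q^2\mathcal J\le E\big[\Lambda^q\big(1+\tfrac2q(s^q-1)\big)\big]=M^q\big(1+\tfrac2q(\tau^q-1)\big)\le M^q\tau^2 ,$$
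where the last step is Bernoulli's inequality again. By (10),
$$\sum_{i=1}^j\|D^iF\|_{[q]}^2\le M^{2-q}\mathcal J\le(p/q)^2\big\||f|\big\|_q^2=(p-1)^2\big\||f|\big\|_q^2 .\qquad∎$$

## 4. The lower-order term

**Proposition 3.** *For $G\in\mathcal H_0$,*
$$\|DN^{-1}G\|_{[q]}\le\sqrt{3(p-1)}\,\|G\|_q .$$
*If $m(S_1)=0$, the number $3$ can be replaced by $1$.*

*Proof.* Fix $\varepsilon>0$. Put $F_t=P_tG$, $\Lambda_t=(F_t^2+\varepsilon)^{1/2}$ and $\psi(s)=s(s^2+\varepsilon)^{(q-2)/2}$. The function $\psi$ is smooth and Lipschitz, and
$$\psi'(s)\ge(q-1)(s^2+\varepsilon)^{(q-2)/2}.$$
Use the chain rule on $S_0$ and the mean value theorem on $S_1$. For $t>0$ this gives
$$-\frac d{dt}E\Lambda_t^q=q\,\langle D\psi(F_t),DF_t\rangle\ge q(q-1)\int(DF_t)^2\,\widehat{\Lambda_t}^{\,q-2}\,d\nu_1 .$$
By (10), $\|DF_t\|_{[q]}^2\le-\frac{p-1}2\,\frac d{dt}\|\Lambda_t\|_q^2$. Integrating and letting $\varepsilon\to0$, we obtain
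$$\int_0^\infty\|DP_tG\|_{[q]}^2\,dt\le\frac{p-1}2\|G\|_q^2 .$$
Now $DN^{-1}G=2\int_0^\infty T_tDP_tG\,dt$. By (11) and Cauchy–Schwarz,
$$\|DN^{-1}G\|_{[q]}\le2\Big(\frac32\Big)^{1/2}\Big(\frac{p-1}2\Big)^{1/2}\|G\|_q .$$
Without jumps, $T_t=e^{-t}P_t$ has norm at most $e^{-t}$ on $L^q(\Omega;L^2(m))$, so $3/2$ becomes $1/2$. ∎

## 5. Riesz transforms of every order for $p\ge2$

We need a reverse Poincaré inequality that controls both added and removed points.

**Lemma 4.** *For $f\in\mathcal H_0$, $k\ge1$, $t,y>0$ and every $I$,*
$$|D^kP_tf|_I^2\le\frac{k!}{(e^t-1)^k}\big(P_t(f^2)-(P_tf)^2\big), \tag{20}$$
$$y^{2k}|D^kQ_yf|_I^2\le C_k\big(Q_y(f^2)-(Q_yf)^2\big). \tag{21}$$

*Proof.* Let $h\ge0$ be bounded, with support of finite measure. Its exponential vector is
$$\mathcal E(h)=\exp\Big(W(h1_{S_0})-\tfrac12\int_{S_0}h^2dm-\int_{S_1}h\,dm\Big)\prod_{x\in\eta}(1+h(x))=\sum_{n\ge0}\frac{\mathbf I_n(h^{\otimes n})}{n!}.$$
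By polarisation these vectors span a dense subspace of $\mathcal H_0$. Both sides of (20) are continuous from $L^2$ to $L^1$, so it suffices to prove (20) on this span.

Put $a=e^{-t}$. Then $P_t\mathcal E(h)=\mathcal E(ah)$ and $D^k\mathcal E(ah)=a^kh^{\otimes k}\mathcal E(ah)$. Write $\bar h=h/(1+ah)$. For two such functions $h,h'$, set
$$\alpha=\int_{S_0}hh'\,dm,\qquad\beta=\int_{S_1}hh'\,dm,\qquad\gamma_j=\frac1{j!}\int(\bar h\bar h')^{\otimes j}\,d\eta^{(j)},$$
$$B_{ilj}(h,h')=\mathcal E(ah)\,\mathcal E(ah')\,\frac{\alpha^i\beta^l\gamma_j}{i!\,l!}.$$
For fixed $\omega$, each $B_{ilj}$ is a positive semidefinite kernel in $(h,h')$, by the Schur product theorem.

Mehler's formula and the identity
$$1+a(h+h'+hh')=(1+ah)(1+ah')+a(1-a)hh'$$
give
$$\begin{aligned}
P_t\big(\mathcal E(h)\mathcal E(h')\big)&=\mathcal E(ah)\,\mathcal E(ah')\,e^{(1-a^2)\alpha+(1-a)\beta}\prod_{x\in\eta}\big(1+a(1-a)\bar h(x)\bar h'(x)\big)\\
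&=\sum_{i,l,j\ge0}(1-a^2)^i(1-a)^l\big(a(1-a)\big)^jB_{ilj}.
\end{aligned}$$
The term $B_{000}$ equals $P_t\mathcal E(h)\,P_t\mathcal E(h')$. Every term with $i+l+j=k$ has coefficient at least $(a(1-a))^k$.

On the other hand, by the definition of $m^I_\eta$,
$$\big(D^kP_t\mathcal E(h),D^kP_t\mathcal E(h')\big)_I=a^{2k}\,\mathcal E(ah)\,\mathcal E(ah')\sum_{J\subset I}|J|!\,\gamma_{|J|}\,\alpha^{|I|-|J|}(\alpha+\beta)^{k-|I|}.$$
This is a combination of the $B_{ilj}$ with $i+l+j=k$. The coefficient of $B_{ilj}$ is
$$a^{2k}\,i!\,l!\,j!\binom{|I|}j\binom{k-|I|}l\le a^{2k}\,k! .$$
Comparing coefficients of positive semidefinite kernels proves (20).

For (21), integrate the square root of (20) against $\rho_y$. Then use Cauchy–Schwarz, the identity $\int t^{-k}\rho_y(dt)=C_ky^{-2k}$, and the inequality $\int(P_tf)^2\rho_y(dt)\ge(Q_yf)^2$. ∎

**Proposition 5.** *For $k\ge1$ and $f\in L^p(\Omega)$,*
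$$\|D^kN^{-k/2}f\|_{[p]}\le C_k\,p\,\|f\|_p .$$

*Proof.* Fix $I$ and drop it from the notation. Let $g\in\mathcal H_k$ have a finite chaos expansion, and let $\varepsilon>0$. Put $G_y=Q_yg$, $h=|g|+\varepsilon$ and $h_y=Q_yh$. Primes denote derivatives in $y$. Checking on each chaos, we find
$$\langle D^kN^{-k/2}f,g\rangle=-\frac{2^{k+1}}{k!}\int_0^\infty y^k\,\langle D^kQ_yf,G_y'\rangle\,dy. \tag{22}$$
We prove two weighted estimates:
$$\int_0^\infty y\,E\big[h_y^{q-2}|G_y'|^2\big]dy\le p\,\|h\|_q^q, \tag{23}$$
$$\int_0^\infty y^{2k-1}E\big[h_y^{2-q}|D^kQ_yf|^2\big]dy\le C_k\,p\,\|f\|_p^2\,\|h\|_q^{2-q}. \tag{24}$$

*Proof of (23).* Put $\Lambda_y=(|G_y|^2+\varepsilon^2)^{1/2}$ and $\Phi(y)=E\Lambda_y^q$. The function $|G_y|^2$ is a finite sum of decaying exponentials in $y$ with integrable coefficients. So we may differentiate under the expectation, and $\Phi'$ and $\Phi''$ decay exponentially. Since $G_y''=LG_y$ and $(G_y,G_y')^2\le\Lambda_y^2|G_y'|^2$,
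$$\Phi''(y)\ge q(q-1)E\big[\Lambda_y^{q-2}|G'_y|^2\big]+qE\big[\Lambda_y^{q-2}(G_y,LG_y)\big].$$
The last term equals $-\frac d{dt}\big|_{t=0}E(|T_tG_y|^2+\varepsilon^2)^{q/2}$. It is nonnegative by Lemma 1 and Jensen's inequality.

Lemma 1 also gives $\Lambda_y\le h_y$. Finally,
$$\int_0^\infty y\,\Phi''(y)\,dy\le\Phi(0)\le\|h\|_q^q,\qquad\frac1{q(q-1)}\le p .$$
This proves (23).

*Proof of (24).* Fix $y>0$ and $n\ge1$. Put $y_0=0$ and $y_j=2^jy$ for $1\le j\le n$. Construct a Markov chain backwards: $X_n$ has law $P$, and given $\mathcal G_j=\sigma(X_j,\dots,X_n)$, the variable $X_{j-1}$ has law $Q_{y_j-y_{j-1}}(X_j,\cdot)$. Every $X_j$ has law $P$, and
$$M_j=Q_{y_j}f(X_j),\qquad H_j=h_{y_j}(X_j)$$
are reverse martingales.

Apply (21) to $Q_{y_{j-1}}f$ at time $y_j-y_{j-1}\ge y_j/2$. This gives
$$y_j^{2k}\,|D^kQ_{y_j}f|^2(X_j)\le C_k\,E\big[M_{j-1}^2-M_j^2\mid\mathcal G_j\big].$$
The variable $Z_j=\max_{j\le i\le n}H_i^{2-q}$ is $\mathcal G_j$-measurable and nonincreasing in $j$. Summation by parts, Hölder's inequality and Doob's inequality in $L^q$ give
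$$\begin{aligned}
\sum_{j=1}^ny_j^{2k}E\big[h_{y_j}^{2-q}|D^kQ_{y_j}f|^2\big]&\le C_k\sum_{j=1}^nE\big[Z_j(M_{j-1}^2-M_j^2)\big]\\
&\le C_k\,E[Z_1M_0^2]\ \le\ C_k\|f\|_p^2\,\big(p\|h\|_q\big)^{2-q}.
\end{aligned}$$
The bound is independent of $y$ and $n$. It therefore holds for the sum over all scales $2^jy$, $j\in\mathbb Z$. Integrating that sum over $y\in[1,2]$ against $dy/y$ proves (24).

Combining (22), (23) and (24) by Cauchy–Schwarz, and letting $\varepsilon\to0$, we get
$$|\langle D^kN^{-k/2}f,g\rangle|\le C_k\,p\,\|f\|_p\,\big\||g|_I\big\|_q .$$
By density this holds for all $g\in\mathcal H_k$. Now apply (9) for each $I$, and then (3). ∎

## 6. Proofs of the theorems

From now on $1<p<\infty$ is arbitrary unless stated otherwise.

### Proof of Theorem C

Let $R_j=D^jN^{-j/2}$ on $\mathcal H_0$. We claim that
$$\|R_jG\|_{[p]}\le C_j\,\kappa_j(p)\,\|G\|_p .$$
For $p\ge2$ this is Proposition 5. For $p<2$, (F1) writes $R_j$ as a product of $\lceil j/2\rceil$ operators of the form $D^iL^{-i/2}$ with $i\in\{1,2\}$. By Proposition 2 and (4), such a factor acting on $\mathcal H_l$ has norm at most $2^{l/2}(p'-1)$ for $\|\cdot\|_{[p]}$. This proves the claim.

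For $1\le j\le k$ we have $D^jN^{-k/2}=L^{-(k-j)/2}R_j$. By (13),
$$\sum_{j=1}^k\|D^jN^{-k/2}G\|_{[p]}\le C_k\,\kappa_k(p)\,\|G\|_p,\qquad G\in\mathcal H_0. \tag{25}$$
Taking $G=N^{k/2}F$ gives the right-hand inequality of the theorem.

For the left-hand one, write $n^k=\sum_{j=1}^kS(k,j)\,n(n-1)\cdots(n-j+1)$, with Stirling numbers $S(k,j)$. By (F1), for bounded $G$,
$$E[G\,N^{k/2}F]=\sum_{j=1}^kS(k,j)\,\langle D^jF,D^jN^{-k/2}G\rangle .$$
Apply (25) with exponent $p'$ and take the supremum over $\|G\|_{p'}\le1$. ∎

### Proof of Theorem A

By (1), $\delta u\in L^2$. If $G$ has a finite chaos expansion, then $DG=(1+N)DN^{-1}G$. Hence
$$E[G\,\delta u]=\langle u,DN^{-1}G\rangle+\langle Du,D^2N^{-1}G\rangle .$$
By continuity this identity holds for all $G\in\mathcal H_0$. Consequently
$$|E[G\,\delta u]|\le\|u\|_{[p]}\|DN^{-1}G\|_{[p']}+\|Du\|_{[p]}\|D^2N^{-1}G\|_{[p']}. \tag{26}$$
Take the supremum over bounded $G$ with $\|G\|_{p'}\le1$.

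- Proposition 2 with $k=0$ and $j=2$, together with Cauchy–Schwarz in $\mathbb R^2$, gives (5).
- Propositions 2 and 3 give (6) and the first claim of (iii).
- Inequality (25) with $k=2$ and exponent $p'$ gives (ii).

For the last claim of (iii) we use the Gaussian moment inequality of Aida and Stroock [AS]:
$$\|F\|_p^2\le\|F\|_2^2+(p-2)\|DF\|_p^2,\qquad p\ge2,\ F\in\operatorname{Dom}D .$$
Apply it to $F=|u|$, for which $|DF|\le|Du|$. Combined with the Poincaré inequality $\|u\|_2^2\le|Eu|^2+\|Du\|_2^2$, it gives
$$\|u\|_p\le|Eu|+\sqrt{p-1}\,\|Du\|_p .$$
Substitute this into the first claim of (iii). ∎

### Proof of Theorem D

By [A, Theorem 5.1], $u\in\operatorname{Dom}\delta$ if and only if $\sum_n(n+1)!\,\|\tilde g_{n+1}\|_2^2<\infty$, and in that case $\delta u=\sum_n\mathbf I_{n+1}(\tilde g_{n+1})$. By (F1), this series converges exactly when $\tilde u\in\operatorname{Dom}D$.

In that case $F=N^{-1}\delta u$ satisfies $NF=\delta u$ and $DF=\tilde u$. Apply Theorem C with $k=2$. ∎

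### Proof of Theorem B

(i) Take a unit vector $h\in L^2(S_0,m)$ and $s\ge0$. Put $Z=W(h)$ and $u=e^{sZ}h$. Then
$$\delta u=(Z-s)e^{sZ},\qquad\|u\|_{[p]}=\|e^{sZ}\|_p,\qquad\|Du\|_{[p]}=s\|e^{sZ}\|_p .$$
Under the probability with density proportional to $e^{psZ}$, the variable $Z$ is normal with mean $ps$ and variance $1$. Hence
$$c_0+c_1s\ge\|Z+(p-1)s\|_p .$$
Take $s=0$, and then let $s\to\infty$.

(ii) Take $B\subset S_1$ with $0<\lambda=m(B)<\infty$, and put $n=\eta(B)$. If $u=\varphi(n)1_B$, with $\varphi$ of at most exponential growth, then (F2) and (F4) give
$$\delta u=n\varphi(n-1)-\lambda\varphi(n),\qquad Du=\big(\varphi(n+1)-\varphi(n)\big)1_{B\times B}. \tag{27}$$
Choose $\varphi(n)=z^n$ with $z\ge1$. Then $\delta u=(n/z-\lambda)z^n$, and by (3),
$$\|u\|_{[p]}\le\big\|z^n(\lambda+n/z^2)^{1/2}\big\|_p,\qquad\|Du\|_{[p]}\le(z-1)\big\|z^n(\lambda+n/z^2)\big\|_p .$$
Under the probability with density proportional to $z^{pn}$, the variable $n$ is Poisson with mean $\lambda z^p$. Divide the assumed inequality by $\lambda\|z^n\|_p$ and let $\lambda\to\infty$. This gives
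$$z^{p-1}-1\le c_1(z-1)(1+z^{p-2}).$$
Letting $z\downarrow1$ yields $c_1\ge(p-1)/2$. For $z=1$, divide by $\sqrt\lambda$ instead. The central limit theorem and Fatou's lemma then give $\|Z\|_p\le\sqrt2\,c_0$.

*The classical inequality.* For $p\le2$, (7) follows from Theorem A(ii), because $\|w\|_{[p]}\le\||w|_\emptyset\|_p$ by (4).

For $p>2$, fix $B$ and take $\varphi=1_{\{l\}}$ in (27). With $r_l=P(n=l)$,
$$\|\delta u\|_p^p\ge(l+1)^p\,r_{l+1}=\lambda(l+1)^{p-1}r_l .$$
The $p$-th power of the right side of (7) is $O(r_l+r_{l-1})=O(l\,r_l)$. Since $p-1>1$, inequality (7) fails as $l\to\infty$. ∎

The same example shows that adding the Kunita-type terms $\|u\|_{L^p(\nu_1)}$ and $\|Du\|_{L^p(\nu_2)}$ does not repair (7) for $p>2$.
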